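\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{propo}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rema}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{taller}[lem]{$\!\!$}
\newenvironment{blanko}[1]%
{\begin{taller}{\normalfont\bfseries #1.}\normalfont}{\end{taller}}

\newcommand{\DD}{\boldsymbol{\Delta}}
\newcommand{\Act}{\DD^{\mathrm{act}}}
\newcommand{\Map}{\operatorname{map}}
\newcommand{\Culf}{\operatorname{map}^{\mathrm{culf}}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\longt}{\operatorname{long}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\M}{\mathrm{M}}
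\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{\Large\textbf{A SHORT PROOF OF THE\\ G\'ALVEZ--KOCK--TONKS CONJECTURE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\'alvez-Carrillo, Kock and Tonks conjectured that every complete
decomposition space has a contractible space of culf maps to the decomposition
space $U$ of intervals. Forero proved the version for locally discrete
decomposition groupoids by building a strict local model of $U$. We give a
short proof of Forero's theorem which needs no strict model. The classifying
map $X\to U$ is natural in culf maps, and for $X=U$ it is an equivalence. These
two facts force $U$ to be terminal. Discreteness plays no role in the argument,
so it also proves the general conjecture.
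\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

M\"obius inversion takes the same form for the posets of Rota~\cite{Rota}, the
monoids of Cartier and Foata~\cite{CF} and the categories of
Leroux~\cite{Leroux}. Lawvere found the reason. The factorisations of an arrow
form an \emph{interval}, a category with an initial and a terminal
object~\cite{Lawvere}, and inversion at that arrow can be computed inside its
interval. M\"obius intervals span a Hopf algebra, studied by Lawvere and
Menni~\cite{LM}, which receives a map from each of these incidence coalgebras.

G\'alvez-Carrillo, Kock and Tonks~\cite{GKT1} extended incidence coalgebras to
decomposition spaces, which are the $2$-Segal spaces of Dyckerhoff and
Kapranov~\cite{DK}. In~\cite{GKT3} they assembled all subdivided intervals into
a decomposition space $U$, and turned Lawvere's construction into a culf map
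$X\to U$, the \emph{classifying map} of $X$. They conjectured that the space
$\Culf(X,U)$ of all culf maps is contractible for every complete decomposition
space $X$ \cite[5.4]{GKT3}, and gave an argument for its connectedness
\cite[Theorem~5.5]{GKT3}.

Contractibility was obtained by Forero~\cite{Forero} in the following case,
which contains all the classical examples.

\medskip\noindent
{\bf Theorem.} (Corollary~\ref{cor:discrete}.) {\em Let $U$ be the simplicial
groupoid of discrete intervals. For every locally discrete decomposition
groupoid $X$, the groupoid $\Culf(X,U)$ is contractible.}
\medskip

Forero's proof replaces the pseudo-simplicial groupoid $U$ by a strict model
depending on $X$. It compares an arbitrary culf map with the classifying map
degree by degree, checks that the comparison respects the simplicial operators
(the inert ones being the delicate case), and finally rules out nontrivial
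modifications. We know of no other proof; see \cite{HK} for a survey of the
status of the conjecture.

The proof given here lets $X$ vary. The classifying map $\chi_X\colon X\to U$
comes from factoring each simplex of $X$ as a stretched map followed by a culf
map. Such factorisations are unique, so $\chi_X$ is natural in culf maps. The
construction applies to $U$ itself, and $\chi_U$ is the identity in each
degree. For a culf map $J\colon X\to U$ we therefore have
\[
J\;\simeq\;\chi_U^{-1}\circ\chi_X ,
\]
naturally in $J$, and this is contractibility. Being an equivalence is a
degreewise property, so the compatibility of $\chi_U\simeq\id$ with the
simplicial operators never has to be checked. Since nothing depends on a
truncation level, we get the original conjecture at no further cost
(Corollary~\ref{cor:general}).

The ingredients have the following sources. The interval construction is due to
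Lawvere. Its description by an adjunction, the stretched-culf factorisation,
$U$ and the classifying map come from~\cite{GKT3}; Hackney and Kock~\cite{HK}
extended the factorisation to all simplicial maps. The observation that the
interval of an edge $A$ of $U$ is $A$ again is used in both \cite{GKT3}
and~\cite{Forero}. Recognising a terminal object by a cocone on the identity
functor is classical (compare \cite[\S X.1]{ML}). Our contribution is to apply
that criterion to the classifying maps, with $U$ among their domains. We prove
everything we need about intervals and about $U$.

\subsection*{Organisation of the paper}

Section~\ref{sec:preli} fixes notation. Section~\ref{sec:int} constructs the
interval of an edge, and Section~\ref{sec:fact} shows that stretched simplices
lift uniquely against culf maps. In Section~\ref{sec:U} we define $U$ and the
classifying maps, and compute the classifying map of $U$. The main theorem is
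deduced in Section~\ref{sec:conj}.

\section{Preliminaries}\label{sec:preli}

\begin{blanko}{Conventions}
A \emph{space} is an $\infty$-groupoid. Pullbacks and fibres are meant in the
homotopy sense, and a \emph{monomorphism} is a map whose fibres are empty or
contractible. Simplicial spaces may be large, as $U$ is, but intervals and the
decomposition spaces in Corollaries~\ref{cor:discrete} and~\ref{cor:general}
are small. We write $\delta S$ for the constant presheaf on a space $S$. An
ordinary category is identified with its nerve, a simplicial set.

We use the equivalence between presheaves and right fibrations~\cite{HTT}, under
which a simplicial space $Y$ corresponds to its category of simplices
$\DD_{/Y}\to\DD$. Recall that a functor is a right fibration exactly when it
induces equivalences on all slices.

For Forero's theorem alone, no $\infty$-categories are needed. One may read
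`groupoid' for `space' and `category fibred in groupoids' for `right
fibration'. Simplicial groupoids, their maps and the homotopies between these
are then pseudofunctors, pseudonatural transformations and modifications.
\end{blanko}

\begin{blanko}{Decomposition spaces and culf maps}\label{sub:decomp}
A map in the simplex category $\DD$ is \emph{active} if it preserves both
endpoints, and \emph{inert} if it is the inclusion of a set of consecutive
elements. A \emph{decomposition space} is a simplicial space $X$ which sends
pushouts of active maps along inert maps to pullbacks. It is \emph{complete} if
$s_0\colon X_0\to X_1$ is a monomorphism.

A simplicial map is \emph{culf} if its naturality squares at active maps are
pullbacks. Culf maps are stable under pullback, and every map between constant
simplicial spaces is culf. If $c$ is culf, then by the prism lemma $G$ is culf
if and only if $cG$ is. We write $\cC$ for the $\infty$-category of all
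simplicial spaces and culf maps, and $\Culf$ for its mapping spaces.

We quote two basic facts \cite[3.7, 4.9, 4.10]{GKT1}. Every Segal space is a
decomposition space. If $X$ is a decomposition space, then its decalages
$\Dec_\bot X$ and $\Dec_\top X$ are Segal, and the maps
$d_\bot\colon\Dec_\bot X\to X$ and $d_\top\colon\Dec_\top X\to X$ are culf.
Applying this twice, $\Dec_\top\Dec_\bot X$ is Segal and its map to $X$ is
culf.
\end{blanko}

\begin{blanko}{Decalage as an adjunction}\label{sub:adj}
Let $j\colon\Act\to\DD$ be the inclusion of the subcategory of active maps. It
has a left adjoint $\ell$, which adjoins a new bottom and a new top element: a
map $[k]\to[n]$ extends uniquely to an active map $\ell[k]=[k+2]\to[n]$.
Precomposition gives an adjunction $\ell^*\dashv j^*$ between presheaves on
$\Act$ and simplicial spaces. Its counit is the map
\[
\ell^*j^*X=\Dec_\top\Dec_\bot X\longrightarrow X
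\]
just considered. If $h^n$ is the presheaf on $\Act$ represented by $[n]$, then
$\ell^*h^n=\Delta^n$.

The object $[1]$ is initial in $\Act$. Hence every presheaf $P$ on $\Act$ has a
\emph{long edge} map $\longt\colon P\to\delta P_1$, and for every space $S$,
\begin{equation}\label{eq:const}
\Map(P,\delta S)\simeq\Map(P_1,S).
\end{equation}
If $F\colon Y\to Z$ is culf, then $j^*F$ is the pullback of
$\delta Y_1\to\delta Z_1$ along $\longt\colon j^*Z\to\delta Z_1$.
\end{blanko}

\section{Intervals}\label{sec:int}

For objects $x,y$ of a Segal space $A$, let $A(x,y)$ be the fibre of
$(d_1,d_0)\colon A_1\to A_0\times A_0$ over $(x,y)$. The object $x$ is
\emph{initial} if $A(x,y)$ is contractible for all $y$. \emph{Terminal} objects
are defined dually.

\begin{defi}
An \emph{interval} is a Segal space $A$ which has an initial and a terminal
object. A simplex $a\colon\Delta^n\to A$ is \emph{stretched} if its first
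vertex is initial and its last vertex is terminal.
\end{defi}

A stretched simplex singles out an initial and a terminal object. So if $A$ is
discrete, the pair $(A,a)$ is the same thing as a discrete algebraic interval
with a stretched map from $\Delta^n$, in the terminology of~\cite{Forero}.

\begin{defi}\label{def:If}
Let $X$ be a simplicial space and $f\in X_1$. Let $X^f$ be the fibre of
$\longt\colon j^*X\to\delta X_1$ over $f$, and put $I_f=\ell^*X^f$. Thus
$(I_f)_k$ is the space of $(k+2)$-simplices of $X$ with long edge $f$. Let
$\M_f\colon I_f\to X$ be the transpose of $X^f\to j^*X$.

A simplex $\sigma\in X_n$ with long edge $f$ is a map $h^n\to X^f$. Applying
$\ell^*$ to it gives a map $\phi_\sigma$, and $\sigma$ factors as
\[
\Delta^n\xrightarrow{\ \phi_\sigma\ }I_f\xrightarrow{\ \M_f\ }X .
\]
\end{defi}

\begin{lem}\label{lem:exist}
If $X$ is a decomposition space, then $I_f$ is an interval, $\phi_\sigma$ is
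stretched and $\M_f$ is culf.
\end{lem}

\begin{proof}
The map $I_f\to\Dec_\top\Dec_\bot X$ is a pullback of
$f\colon 1\to\delta X_1$. By~\ref{sub:decomp}, and since Segal spaces are
closed under pullbacks, $I_f$ is Segal and $\M_f$ is culf.

The first and last vertices of $\phi_\sigma$ are $s_0f$ and $s_1f$. We show
that $s_0f$ is initial; the proof that $s_1f$ is terminal is dual. In the
diagram
\[
\begin{tikzcd}
X_2 \ar[r,"s_0"]\ar[d,"d_1"'] & X_3\ar[r,"d_0"]\ar[d,"d_2"] & X_2\ar[d,"d_1"]\\
X_1 \ar[r,"s_0"'] & X_2\ar[r,"d_0"'] & X_1
\end{tikzcd}
\]
the right square is a pullback because $X$ is a decomposition space, and both
horizontal composites are identities. So the left square is a pullback. The
source and target of an edge of $I_f$ are given by $d_2$ and
$d_1\colon X_3\to X_2$. Taking vertical fibres over $f$ and $s_0f$, we see that
$s_0$ identifies $(I_f)_0$ with the space of edges of $I_f$ with source $s_0f$.
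As $d_1s_0=\id$, the target map from this space to $(I_f)_0$ is an equivalence.
Its fibres are the spaces $I_f(s_0f,y)$, which are therefore contractible.
\end{proof}

For categories, the next lemma is \cite[Lemma~3.3]{LM}.

\begin{lem}\label{lem:self}
If $f$ is a stretched edge of an interval $A$, then $\M_f\colon I_f\to A$ is an
equivalence.
\end{lem}

\begin{proof}
Let $\bot$ and $\top$ be the endpoints of $f$. Since $A(\bot,\top)$ is
contractible, $(I_f)_k$ is the space of $(k+2)$-simplices of $A$ with first
vertex $\bot$ and last vertex $\top$. The Segal condition gives
$A_{k+2}\simeq A_1\times_{A_0}A_k\times_{A_0}A_1$. So the fibre of
$(I_f)_k\to A_k$ over a simplex with vertices $x_0,\dots,x_k$ is
$A(\bot,x_0)\times A(x_k,\top)$, which is contractible.
\end{proof}

\section{Stretched-culf factorisations}\label{sec:fact}

A map $u$ is \emph{orthogonal} to a map $F$ if every commutative square with
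left side $u$ and right side $F$ has a contractible space of diagonal fillers.
In that case $u$ is also orthogonal to every pullback of $F$.

\begin{propo}\label{prop:orth}
A stretched simplex $a\colon\Delta^n\to A$ is orthogonal to every culf map
$F\colon Y\to Z$ of simplicial spaces.
\end{propo}

\begin{proof}
Let $f=\longt(a)$. By Lemma~\ref{lem:self} we may replace $a$ by $\phi_a$,
which is $\ell^*$ of a map $u\colon h^n\to A^f$. By adjunction we must show
that $u$ is orthogonal to $j^*F$, and by~\ref{sub:adj} it suffices that $u$ be
orthogonal to $\delta Y_1\to\delta Z_1$. Both $h^n$ and $A^f$ are contractible
in degree $1$. So by~\eqref{eq:const}, $u$ induces equivalences on
$\Map(-,\delta Y_1)$ and on $\Map(-,\delta Z_1)$, and orthogonality follows.
\end{proof}

There is one version of $U$ for each kind of interval. To treat them together,
we fix from now on a class $\cK$ of small intervals, closed under equivalence,
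such that $I_f\in\cK$ for every edge $f$ of every $A\in\cK$.

\begin{defi}
A decomposition space $X$ is \emph{locally $\cK$} if $I_f\in\cK$ for all
$f\in X_1$. In particular, every member of $\cK$ is locally $\cK$.
\end{defi}

\begin{exa}\label{ex:discrete}
Let $\cK$ be the class of discrete intervals, that is, of small categories with
an initial and a terminal object. A small decomposition space $X$ is locally
discrete if and only if $d_1\colon X_2\to X_1$ has discrete fibres. Indeed,
these fibres are the spaces $(I_f)_0$, and $\longt\colon X_{k+2}\to X_1$ is a
composite of face maps $d_1$, each a pullback of $d_1\colon X_2\to X_1$.
\end{exa}

\begin{exa}\label{ex:complete}
Let $\cK$ be the class of complete intervals. Every small complete
decomposition space $X$ is locally $\cK$: as $\M_f$ is culf, the map $s_0$ of
$I_f$ is a pullback of the map $s_0$ of $X$.
\end{exa}

\section{The decomposition space $U$}\label{sec:U}

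\begin{defi}\label{def:U}
The objects of $\cU$ are the pairs $(A,a)$, with $A\in\cK$ and
$a\colon\Delta^n\to A$ stretched. A morphism $(B,b)\to(A,a)$ is a commutative
square
\[
\begin{tikzcd}
\Delta^m\ar[r,"p"]\ar[d,"b"'] & \Delta^n\ar[d,"a"]\\
B\ar[r,"G"'] & A
\end{tikzcd}
\]
with $G$ culf. Taking domains and codomains gives functors $\cU\to\DD$ and
$\cU\to\cC$.
\end{defi}

For any simplicial space $Y$, put $\cF(Y)=\cU\times_{\cC}\cC_{/Y}$. Its objects
are the triples $(A,a,c)$ with $(A,a)\in\cU$ and $c\colon A\to Y$ culf. We can
compose $a$ with $c$, or forget $c$. This gives functors over $\DD$,
\[
\DD_{/Y}\xleftarrow{\ \varepsilon_Y\ }\cF(Y)\xrightarrow{\ \pi_Y\ }\cU,
\qquad
\varepsilon_Y(A,a,c)=ca,\quad \pi_Y(A,a,c)=(A,a),
\]
both natural in $Y\in\cC$. The functor $\pi_Y$ is a pullback of
$\cC_{/Y}\to\cC$, so it is a right fibration, with fibre $\Culf(A,Y)$ over
$(A,a)$.

\begin{lem}\label{lem:ff}
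The functor $\varepsilon_Y$ is fully faithful. If $Y$ is a locally $\cK$
decomposition space, it is an equivalence.
\end{lem}

\begin{proof}
Take objects $(B,b,c')$ and $(A,a,c)$ of $\cF(Y)$, and a morphism
$p\colon c'b\to ca$ in $\DD_{/Y}$. The space of morphisms
$(B,b,c')\to(A,a,c)$ over $p$ is the space of culf fillers of the square
\[
\begin{tikzcd}
\Delta^m\ar[r,"ap"]\ar[d,"b"'] & A\ar[d,"c"]\\
B\ar[r,"c'"']\ar[ru,dashed] & Y.
\end{tikzcd}
\]
Every filler is culf, since $c$ and $c'$ are. So this space is contractible by
Proposition~\ref{prop:orth}. In the locally $\cK$ case, $\varepsilon_Y$ is
essentially surjective by Lemma~\ref{lem:exist}.
\end{proof}

It follows that $\cU\to\DD$ is a right fibration. Indeed, for an object $(A,a)$
over $[n]$, the functors $\pi_A$ and $\varepsilon_A$ induce equivalences over
$\DD$,
\[
\cU_{/(A,a)}\simeq\cF(A)_{/(A,a,\id)}\simeq(\DD_{/A})_{/a}\simeq\DD_{/[n]}.
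\]
We define $U$ to be the corresponding simplicial space, so that $U_n$ is the
space of pairs $(A,a)$ with $a$ a stretched $n$-simplex. Let $FY$ be the
simplicial space corresponding to the right fibration $\cF(Y)\to\cU\to\DD$. We
now have simplicial maps, natural in $Y\in\cC$,
\[
Y\xleftarrow{\ \varepsilon_Y\ }FY\xrightarrow{\ \pi_Y\ }U ,
\]
and by Lemma~\ref{lem:ff}, $\varepsilon_Y$ is a monomorphism in each degree.

\begin{lem}\label{lem:piculf}
The map $\pi_Y\colon FY\to U$ is culf.
\end{lem}

\begin{proof}
Let $p\colon[m]\to[n]$ be active and $(A,a)\in U_n$. Then $ap$ is stretched,
and $(p,\id_A)\colon(A,ap)\to(A,a)$ is a morphism of $\cU$ over $p$. Hence
$p^*(A,a)=(A,ap)$, and the map induced between the fibres of $\pi_Y$ over these
two points is the identity of $\Culf(A,Y)$.
\end{proof}

\begin{defi}
Let $\cD\subset\cC$ be the full subcategory of those $Y$ for which
$\varepsilon_Y$ is an equivalence. The \emph{classifying map} of $Y\in\cD$ is
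the culf map
\[
\chi_Y=\pi_Y\circ\varepsilon_Y^{-1}\colon Y\longrightarrow U .
\]
\end{defi}

Since $\varepsilon$ and $\pi$ are natural, $\chi$ is a natural transformation
from the inclusion $\cD\to\cC$ to the constant functor at $U$. By
Lemma~\ref{lem:ff}, $\cD$ contains every locally $\cK$ decomposition space $X$.
For such $X$ we have $\chi_X(\sigma)\simeq(I_{\longt(\sigma)},\phi_\sigma)$, so
$\chi_X$ is the map called $I$ in \cite{GKT3,Forero}.

The following is the key step.

\begin{propo}\label{prop:key}
The simplicial space $U$ belongs to $\cD$, and $\chi_U\colon U\to U$ is an
equivalence.
\end{propo}

\begin{proof}
Both claims can be checked in a fixed degree $n$. Let $(A,a)\in U_n$. Then
$A\in\cD$, and the point $(A,a,\id_A)$ of $(FA)_n$ is sent to $a$ by
$\varepsilon_A$ and to $(A,a)$ by $\pi_A$. Evaluating
$\chi\circ\varepsilon\simeq\pi$ at this point gives
\begin{equation}\label{eq:taut}
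\chi_A(a)\simeq(A,a).
\end{equation}
The point $(A,a,\id_A)$ is natural in $(A,a)\in U_n$, and $\chi$ and the
equivalence $\chi\circ\varepsilon\simeq\pi$ are natural on $\cD$. So we obtain
a map
\[
t\colon U_n\longrightarrow(FU)_n,\qquad t(A,a)=(A,a,\chi_A),
\]
and~\eqref{eq:taut} is a homotopy $\varepsilon_U\circ t\simeq\id$. Thus in
degree $n$ the monomorphism $\varepsilon_U$ has a section. It is therefore an
equivalence, with inverse $t$. Finally, in degree $n$ we have
$\chi_U\simeq\pi_U\circ t=\id$.
\end{proof}

The next result is known \cite{GKT3} and is not needed for contractibility. We
include it because it follows at once from~\eqref{eq:taut}.

\begin{coro}\label{cor:Udecomp}
$U$ is a locally $\cK$ decomposition space. It is complete if all members of
$\cK$ are.
\end{coro}

\begin{proof}
By~\eqref{eq:taut}, every simplex of $U$ is of the form $\chi_A(a)$, with $A$
Segal and $\chi_A$ culf. Consider the image under $U$ of an active-inert
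pushout, with active sides $U_n\to U_m$ and $U_l\to U_k$. It is a pullback if,
for every $\chi_A(a)\in U_m$, the induced map between the fibres of these two
sides is an equivalence. As $\chi_A$ is culf, this is the corresponding map for
$a\in A_m$, and that is an equivalence because $A$ is a decomposition space. In
the same way, for an edge $\chi_A(a)$, the fibre of $s_0$ over it and its
interval agree with those of $a$ in $A$.
\end{proof}

\section{The G\'alvez--Kock--Tonks conjecture}\label{sec:conj}

\begin{teo}\label{thm:main}
For every locally $\cK$ decomposition space $X$, the space $\Culf(X,U)$ is
contractible.
\end{teo}

\begin{proof}
Both $X$ and $U$ lie in $\cD$, by Lemma~\ref{lem:ff} and
Proposition~\ref{prop:key}. The natural transformation $\chi$ amounts to a
section $Y\mapsto\chi_Y$ of the forgetful functor $\cD_{/U}\to\cD$. Hence
$\Culf(X,U)=\Map_{\cD}(X,U)$ is a retract of $\Map_{\cD_{/U}}(\chi_X,\chi_U)$.
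The latter space is contractible, because the equivalence $\chi_U$ is a
terminal object of $\cD_{/U}$.
\end{proof}

\begin{blanko}{The locally discrete case}
Let $\cK$ be the class of discrete intervals. Then $\cU$ is an ordinary
category. It has the same objects and morphisms as the category
$\cU^{\mathrm{cart}}$ by which Forero defines the simplicial groupoid $U$
\cite[\S5]{Forero}. Theorem~\ref{thm:main} and Example~\ref{ex:discrete} give
the following.
\end{blanko}

\begin{coro}\label{cor:discrete}
Let $U$ be the simplicial groupoid of discrete intervals, and let $X$ be a
decomposition groupoid such that $d_1\colon X_2\to X_1$ has discrete fibres.
Then $\Culf(X,U)$ is a contractible groupoid.
\end{coro}

\begin{rema}
The statement in \cite{Forero} carries strictness conditions on $X$ and on the
maps. We check that it is covered in that form too.

There $X$ is \emph{rigid}: it is a strict simplicial groupoid,
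$d_1\colon X_2\to X_1$ is a discrete fibration, $s_0\colon X_0\to X_1$ is a
monomorphism, and the active-inert squares are strict pullbacks. Then all
active maps act by discrete fibrations. Indeed, inner face maps are strict
pullbacks of $d_1$; degeneracy maps out of $X_n$ for $n\geq1$ are sections of
inner face maps; and $s_0\colon X_0\to X_1$ is a retract of
$s_0\colon X_1\to X_2$. So the active-inert squares are homotopy pullbacks, and
Corollary~\ref{cor:discrete} applies to $X$.

On $U$, an active map $p$ acts strictly, by $(A,a)\mapsto(A,ap)$. This too is a
discrete fibration, since stretched simplices are transported uniquely along
isomorphisms of categories. A culf map $J\colon X\to U$ is called \emph{strict}
if its naturality squares at active maps commute strictly and are strict
pullbacks. The strict culf maps span a full subgroupoid of $\Culf(X,U)$, which
is contractible as soon as it is nonempty.

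Given any culf map $J$, lift the isomorphisms
$\longt\circ J_n\cong J_1\circ\longt$ along the discrete fibrations
$\longt\colon U_n\to U_1$. This replaces $J$ by an isomorphic map for which
these isomorphisms are identities. The naturality isomorphism at any active map
then lies over an identity of $U_1$, so it is an identity. A strictly
commutative homotopy pullback with two parallel discrete fibrations is a strict
pullback, so the new map is strict culf.
\end{rema}

\begin{blanko}{The general case}
Let $\cK$ be the class of complete intervals. To see that our $U$ is that
of~\cite{GKT3}, we recall three points from \cite[\S\S3--4]{GKT3}. The
intervals considered there are, up to equivalence, the $I_f$ for $f$ an edge of
a complete decomposition space. They span a full subcategory of simplicial
spaces, which carries a factorisation system with the culf maps as right class.
Their $U$ is defined as in Definition~\ref{def:U}, with $a$ ranging over the
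left class.

By Lemmas~\ref{lem:exist} and~\ref{lem:self} and Example~\ref{ex:complete},
those intervals are exactly the members of $\cK$. Stretched simplices belong to
the left class by Proposition~\ref{prop:orth}. Conversely, let
$a\colon\Delta^n\to A$ belong to the left class, and write
$a\simeq\M_f\circ\phi_a$. Uniqueness of factorisations makes $\M_f$ an
equivalence, so $a$ is stretched. The two definitions of $U$ therefore agree,
and Theorem~\ref{thm:main} with Example~\ref{ex:complete} gives
\cite[Conjecture~5.4]{GKT3}.
\end{blanko}

\begin{coro}\label{cor:general}
Let $U$ be the decomposition space of all complete intervals. For every
complete decomposition space $X$, the space $\Culf(X,U)$ is contractible.
\end{coro}

\end{document}
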